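\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Eff}{Eff}

\title[Cox rings of redundant blow-ups via adjunction]
{Cox rings of redundant blow-ups \\ via adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J26; Secondary 14C20}
\keywords{Cox ring, redundant blow-up, rational surface, effective cone,
adjunction.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hwang and Park on the finite
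generation of Cox rings of redundant blow-ups of Mori dream rational
surfaces. One argument covers all anticanonical Iitaka dimensions and all
characteristics. It rests on the Riemann--Roch formula and the Hilbert basis
theorem, and it uses neither the cone theorem nor elliptic fibrations. The
finite generation of Cox rings of big anticanonical rational surfaces, an
input of the original proof, becomes a corollary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A smooth projective rational surface is a Mori dream surface when its Cox
ring is finitely generated. This property can be lost by blowing up a single
point, as the plane blown up at nine very general points shows. Since rational
surfaces are built from toric ones by blow-ups, one would like to know at
which points it survives.

The known answers are arranged by the anticanonical Iitaka dimension
$\kappa(-K)$. Every rational surface with $\kappa(-K)=2$ is a Mori dream
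surface, by Testa, V\'arilly-Alvarado, and Velasco (\cite{TVV}) and by Chen
and Schnell (\cite{CS}). Over the complex numbers, Artebani and Laface
(\cite{AL}) reduced the case $\kappa(-K)=1$ to relatively minimal elliptic
surfaces. Hwang and Park (\cite{HP}), building on work of Sakai (\cite{Sak}),
found a condition that also applies when $\kappa(-K)=0$. Suppose that
$\kappa(-K_S)\geq 0$, and write $-K_S=P+N$ for the Zariski decomposition. The
blow-up of $S$ at $p$ is \emph{redundant} if $\mult_p N\geq 1$. The purpose
of this paper is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.2]{HP}}]\label{main}
Let $S$ be a Mori dream rational surface with $\kappa(-K_S)\geq 0$ and Zariski
decomposition $-K_S=P+N$, and let $p\in S$ satisfy $\mult_p N\geq 1$. If
$\kappa(-K_S)=0$, assume moreover that $\mult_p N\neq 1$. Then the blow-up
$\widetilde{S}$ of $S$ at $p$ has a finitely generated Cox ring.
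\end{theorem}

The proof in \cite{HP}, which is the only one we know of, has three cases. The
case $\kappa(-K_S)=2$ is quoted from \cite{TVV} and \cite{CS}. The case
$\kappa(-K_S)=1$ uses an elliptic or quasi-elliptic fibration, its relatively
minimal model, and formulas for the Zariski decomposition after a blow-up. In
this case and in the case $\kappa(-K_S)=0$, one shows that $\widetilde{S}$ has
finitely many $(-1)$-curves and $(-2)$-curves. The polyhedrality of the
effective cone then comes from \cite[Corollary 2.2]{AL}, which depends on the
cone theorem.

We need none of these steps. The hypotheses of Theorem \ref{main} serve only
to put the exceptional curve in a pluri-anticanonical divisor, and we show
that this is enough.

\begin{theorem}\label{crit}
Let $S$ be a Mori dream rational surface, and let
$f\colon\widetilde{S}\to S$ be the blow-up at a point $p$, with exceptional
curve $E$. If $E$ is a component of a member of $|-mK_{\widetilde{S}}|$ for
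some $m>0$, then $\widetilde{S}$ is a Mori dream surface.
\end{theorem}

To prove Theorem \ref{crit}, we write down generators of the effective cone.
The curves $C$ with $C.E\leq 3m$ lie in a finitely generated subcone, because
the Cox ring of $S$ is noetherian. Apart from the components of the given
member of $|-mK_{\widetilde{S}}|$, every other curve satisfies
$-K_{\widetilde{S}}.C\geq 4$. By Riemann--Roch, such a curve either
degenerates into two pieces or has an effective adjoint divisor, and induction
on the degree finishes the argument.

\begin{remark}
Several ingredients come from earlier work. Bounding $C.E$ by means of an
anticanonical $\Q$-divisor containing $E$, and sorting nef divisors by their
intersection with $E$, are taken from the case $\kappa(-K_S)=0$ of \cite{HP};
see also \cite[Theorem 4.8]{AL}. Lowering the degree by adjunction is
classical, and $-K$ appears as a generator of the effective monoid of an
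anticanonical rational surface in the work of Lahyane and Harbourne
(\cite{LH}). The ideals in Lemma \ref{noeth} are those which describe the Cox
ring of a blow-up as a saturated Rees algebra (\cite{HKL}). Lemma \ref{semi}
is a special case of a lemma of Laface and Testa (\cite[Lemma 3.1]{LT}). We
prove it by their method, which in our situation needs only Serre vanishing in
place of Kodaira vanishing. Our contribution is the reduction to Theorem
\ref{crit} and the direct proof of polyhedrality.
\end{remark}

Section \ref{prelim} states the standard facts that we use. Section
\ref{proofs} contains the proofs of Theorems \ref{crit} and \ref{main}. In
Section \ref{appl}, which is not needed for these proofs, we deduce from
Theorem \ref{crit} the two theorems that settle the cases $\kappa(-K_S)=2$ and
$\kappa(-K_S)=1$ in \cite{HP}.

The ground field is algebraically closed, of any characteristic. Surfaces are
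smooth and projective, and curves are integral.

\section{Preliminaries}\label{prelim}

This section fixes the notation and records three standard facts.

\subsection{Zariski decompositions}
Let $S$ be a surface with $\kappa(-K_S)\geq 0$. In the Zariski decomposition
$-K_S=P+N$, the $\Q$-divisor $P$ is nef, the $\Q$-divisor $N$ is effective,
and the components of $N$ are orthogonal to $P$ and have a negative definite
intersection matrix. For every $m>0$ such that $mN$ has integer coefficients,
\begin{equation}\label{zar}
|-mK_S|=|mP|+mN.
\end{equation}
Indeed, given $D\in|-mK_S|$, write $D-mN=G-G'$ with $G,G'$ effective and
without common components. Then $G'\leq mN$, so $0=mP.G'\geq -G'^2$, which
forces $G'=0$.

\subsection{Cox rings and semiample divisors}
For a rational surface $X$, put $\Cox(X)=\bigoplus_{L\in\Pic(X)}H^0(X,L)$. Let
$\Eff(X)\subset\Pic(X)\otimes\R$ be the convex cone generated by the classes
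of curves; no closure is taken. Its dual is the nef cone $\Nef(X)$.

\begin{theorem}[{\cite[Proposition 2.9]{HK}}, {\cite[Corollary 1]{GM}}]
\label{hk}
For a rational surface $X$, the ring $\Cox(X)$ is finitely generated exactly
when $\Eff(X)$ is rational polyhedral and all nef divisors on $X$ are
semiample.
\end{theorem}

To check semiampleness, we use the following fact about line bundles on
one-dimensional schemes.

\begin{lemma}[{\cite[Theorem 1.7]{Ar}}]\label{artin}
Let $Z$ be a nonzero effective divisor on a surface, with $H^1(Z,\cO_Z)=0$.
Then a line bundle on $Z$ of degree zero on every irreducible component is
trivial.
\end{lemma}

In modern terms, these line bundles are the points of the connected group
scheme $\Pic^0_Z$, whose tangent space at the origin is $H^1(Z,\cO_Z)$ (see
\cite[Sections 8.4 and 9.2]{BLR}).

\section{Finite generation of Cox rings of blow-ups}\label{proofs}

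We begin with three lemmas. The first one deals with curves of large
anticanonical degree.

\begin{lemma}\label{adj}
Let $C$ be a curve on a rational surface $X$ with $-K_X.C\geq 4$. Then
$|K_X+C|\neq\emptyset$, or $C$ is linearly equivalent to a sum of two nonzero
effective divisors.
\end{lemma}

\begin{proof}
Serre duality gives $h^2(K_X+C)=h^2(C)=0$. Hence, by the Riemann--Roch and
adjunction formulas,
$$h^0(K_X+C)\geq p_a(C) \quad\text{and}\quad h^0(C)\geq p_a(C)-K_X.C\geq 4.$$
By the first inequality, we may assume that $p_a(C)=0$. A double point at a
given point of $X$ imposes three linear conditions, so $|C|$ has a singular
member. This member is not integral, since an integral curve of arithmetic
genus zero is smooth.
\end{proof}

The second lemma deals with curves of a fixed multiplicity at $p$.

\begin{lemma}\label{noeth}
Let $p$ be a point of a Mori dream rational surface $S$, and let $r\geq 0$ be
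an integer. There is a finite set $\cD_r$ of effective divisors of
multiplicity at least $r$ at $p$ with the following property: every effective
divisor $B$ with $\mult_p B\geq r$ satisfies $B\sim D+G$ for some $D\in\cD_r$
and some effective divisor $G$.
\end{lemma}

\begin{proof}
The sections vanishing to order at least $r$ at $p$ span a homogeneous ideal
of the noetherian ring $\Cox(S)$. Choose nonzero homogeneous generators
$s_1,\ldots,s_l$ of this ideal, and let $\cD_r$ consist of their zero
divisors. A section defining $B$ can be written as $\sum g_is_i$, with $g_i$
homogeneous of degree $[B]-\deg s_i$. Some $g_i$ is nonzero, and we take for
$D$ and $G$ the zero divisors of $s_i$ and $g_i$.
\end{proof}

The third lemma gives semiampleness once polyhedrality is known.

\begin{lemma}[{cf.\ \cite[Lemma 3.1]{LT}}]\label{semi}
Let $X$ be a rational surface such that $\Eff(X)$ is rational polyhedral. If a
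divisor $M$ spans an extremal ray of $\Nef(X)$ and $K_X.M<0$, then $M$ is
semiample.
\end{lemma}

\begin{proof}
We first write $nM\sim A+Z$ for some $n>0$, where $|A|$ is base point free,
$h^1(A)=0$, and $Z$ is effective with $M.Z=0$.

The cone $\Eff(X)$ is closed, so it contains $\Nef(X)$. If $M^2=0$, we can
therefore take $A=0$ and $Z\in|nM|$. Suppose that $M^2>0$. By duality,
$M^{\perp}\cap\Eff(X)$ is a facet of $\Eff(X)$, so $M$ and the curves
orthogonal to $M$ together span $\Pic(X)\otimes\Q$. Thus a sufficiently large
and divisible multiple $A$ of an ample divisor is very ample, has $h^1(A)=0$,
and satisfies
$$A\sim nM-Z+Z',$$
where $n$ is an integer and $Z,Z'$ are effective divisors orthogonal to $M$
without common components. From $nM^2=A.M>0$ we get $n>0$. By the Hodge index
theorem, $A.Z'\leq Z'^2\leq 0$, so $Z'=0$, as required.

Now $|nM|$ has no base point outside $Z$, and we may assume that $Z\neq 0$.
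Since $M$ is nef and $M.(K_X+Z)<0$, we have $h^2(-Z)=h^0(K_X+Z)=0$. Together
with $h^1(\cO_X)=0$, this gives $h^1(\cO_Z)=0$. As $M$ has degree zero on each
component of $Z$, Lemma \ref{artin} provides a nowhere vanishing section of
$\cO_Z(nM)$. It lifts to $X$ because $h^1(nM-Z)=h^1(A)=0$. Hence $|nM|$ has no
base point on $Z$ either.
\end{proof}

We now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{crit}]
Write $K=K_{\widetilde{S}}$, and fix $\Gamma\in|-mK|$ with $\Gamma\geq E$. Let
$\Sigma\subset\Eff(\widetilde{S})$ be the convex cone generated by
\begin{enumerate}
\item the components of $\Gamma$,
\item the cone $f^*\Eff(S)$, and
\item the effective divisors $f^*D-rE$, where $0\leq r\leq 3m$ and
$D\in\cD_r$.
\end{enumerate}
By Theorem \ref{hk} and Lemma \ref{noeth}, $\Sigma$ is rational polyhedral. It
contains $-K$ by (1).

We claim that $\Sigma=\Eff(\widetilde{S})$. Suppose not. Fix an ample divisor
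$H$, and choose a curve $C$ with $[C]\notin\Sigma$ whose degree $H.C$ is
minimal. Then $\Sigma$ contains the class of every effective divisor of
smaller degree. By (1), $C$ is not a component of $\Gamma$. In particular,
$C=f^*B-rE$ for a curve $B$ on $S$, where $r=\mult_p B=C.E$. If $r\leq 3m$,
then Lemma \ref{noeth} gives $C\sim(f^*D-rE)+f^*G$, whose class lies in
$\Sigma$. Therefore
$$3m<E.C\leq\Gamma.C=-mK.C,$$
and Lemma \ref{adj} applies to $C$. If $|K+C|\neq\emptyset$, then its members
have smaller degree than $C$, since $-mK.H=\Gamma.H>0$. In this case
$[C]=[K+C]+[-K]\in\Sigma$. Otherwise $C$ is linearly equivalent to a sum of
two effective divisors of smaller degree, and again $[C]\in\Sigma$. This
contradiction proves the claim.

It follows that $\Nef(\widetilde{S})$ is rational polyhedral as well. By
Theorem \ref{hk}, it remains to check that a divisor $M$ spanning one of its
extremal rays is semiample. If $M.E>0$, then $-mK.M=\Gamma.M\geq E.M>0$, and
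Lemma \ref{semi} applies. If $M.E=0$, then $M$ is the pull-back of a nef
divisor on $S$, which is semiample because $S$ is a Mori dream surface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\colon\widetilde{S}\to S$ be the blow-up, let $E$ be its exceptional
curve, and let $m>0$ be sufficiently divisible. By \eqref{zar}, there is a
divisor $G\in|mP|$. If $\kappa(-K_S)\geq 1$, then $\dim|mP|\geq 1$, and we
choose $G$ through $p$. If $\kappa(-K_S)=0$, then $\mult_p N>1$ by assumption.
In both cases $\mult_p(G+mN)>m$. Thus $f^*(G+mN)-mE$ is a member of
$|-mK_{\widetilde{S}}|$ containing $E$, and Theorem \ref{crit} applies.
\end{proof}

\begin{remark}
If $\kappa(-K_S)=0$ and $\mult_p N=1$, then some $|-mK_{\widetilde{S}}|$ is
nonempty, but its only member does not contain $E$. Finite generation can then
fail, as \cite[Example 5.5]{HP} shows in characteristic zero. So the
hypothesis of Theorem \ref{crit} cannot be weakened to
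$\kappa(-K_{\widetilde{S}})\geq 0$.
\end{remark}

\section{Mori dream rational surfaces with $\kappa(-K)\geq 1$}\label{appl}

Theorem \ref{crit} does not require the blow-up to be redundant. For this
reason it also yields the following two known results.

\subsection{$\kappa(-K)=2$}
In this case the hypothesis of Theorem \ref{crit} on $E$ is automatic.

\begin{corollary}[\cite{TVV}, \cite{CS}]
A rational surface $X$ with $-K_X$ big is a Mori dream surface.
\end{corollary}

\begin{proof}
We use induction on the Picard number. If $X$ has no $(-1)$-curve, then it is
the plane or a Hirzebruch surface, and $\Cox(X)$ is a polynomial ring.
Otherwise, let $f\colon X\to S$ contract a $(-1)$-curve $E$. Then
$-K_S=f_*(-K_X)$ is big, so $S$ is a Mori dream surface. Since $-K_X$ is big,
$|-mK_X-E|\neq\emptyset$ for some $m>0$, and Theorem \ref{crit} applies.
\end{proof}

\subsection{$\kappa(-K)=1$}
Here the hypothesis holds as soon as the anticanonical Iitaka dimension does
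not drop.

\begin{corollary}[{\cite[Theorem 3.3]{HP}}; over $\mathbb{C}$,
{\cite[Theorem 4.8]{AL}}]
Let $f\colon\widetilde{S}\to S$ be the blow-up of a Mori dream rational
surface at a point, and assume that
$\kappa(-K_{\widetilde{S}})=\kappa(-K_S)=1$. Then $\widetilde{S}$ is a Mori
dream surface.
\end{corollary}

\begin{proof}
Let $E$ be the exceptional curve. Choose $m>0$ with
$\dim|-mK_{\widetilde{S}}|\geq 1$, and let $|B|$ be the moving part of this
system. Since $-K_S$ is not big, neither is the effective divisor $f_*B$.
Hence
$$0\geq(f_*B)^2=B^2+(B.E)^2.$$
As $B^2\geq 0$, we get $B.E=0$. A member of $|B|$ through a point of $E$ must
then contain $E$, and Theorem \ref{crit} applies.
\end{proof}

\begin{thebibliography}{TVV}

\bibitem[AL]{AL}
M. Artebani and A. Laface,
\emph{Cox rings of surfaces and the anticanonical Iitaka dimension},
Adv. Math. \textbf{226} (2011), 5252--5267; revised version arXiv:0909.1835.

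\bibitem[Ar]{Ar}
M. Artin,
\emph{Some numerical criteria for contractability of curves on algebraic
surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.

\bibitem[BLR]{BLR}
S. Bosch, W. L\"utkebohmert, and M. Raynaud,
\emph{N\'eron models}, Ergeb. Math. Grenzgeb. (3) \textbf{21},
Springer-Verlag, Berlin, 1990.

\bibitem[CS]{CS}
D. Chen and C. Schnell,
\emph{Surfaces with big anticanonical class}, preprint (2008).

\bibitem[GM]{GM}
C. Galindo and F. Monserrat,
\emph{The total coordinate ring of a smooth projective surface},
J. Algebra \textbf{284} (2005), 91--101.

\bibitem[HKL]{HKL}
J. Hausen, S. Keicher, and A. Laface,
\emph{Computing Cox rings}, Math. Comp. \textbf{85} (2016); arXiv:1305.4343.

\bibitem[HK]{HK}
Y. Hu and S. Keel,
\emph{Mori dream spaces and GIT},
Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem[HP]{HP}
D. Hwang and J. Park,
\emph{Cox rings of rational surfaces and redundant blow-ups},
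Trans. Amer. Math. Soc. \textbf{368} (2016); arXiv:1303.2274.

\bibitem[LT]{LT}
A. Laface and D. Testa,
\emph{Nef and semiample divisors on rational surfaces}, arXiv:1104.4270.

\bibitem[LH]{LH}
M. Lahyane and B. Harbourne,
\emph{Irreducibility of $-1$-classes on anticanonical rational surfaces and
finite generation of the effective monoid},
Pacific J. Math. \textbf{218} (2005), 101--114.

\bibitem[Sak]{Sak}
F. Sakai,
\emph{Anticanonical models of rational surfaces},
Math. Ann. \textbf{269} (1984), 389--410.

\bibitem[TVV]{TVV}
D. Testa, A. V\'arilly-Alvarado, and M. Velasco,
\emph{Big rational surfaces},
Math. Ann. \textbf{351} (2011), 95--107; arXiv:0901.1094.

\end{thebibliography}

\end{document}
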